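\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\la}{{\lambda}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\title{On the topological type of Devaney's indecomposable continua for the exponential family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_\la(z)=\la\exp(z)$ with $\la>1/e$. The points whose orbits stay in the strip $0\le\im z\le\pi$ form, after compactification, an indecomposable continuum. Devaney asked whether the topological type of this continuum depends on $\la$. We prove that it does not. More generally, for every integer $M\ge1$, any two of these maps are topologically conjugate on the sets of points whose orbits stay in the strip $|\im z|\le M\pi$, although they are known not to be conjugate on the plane.
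\end{abstract}

\section{Introduction}\label{section:intro}

Much of the dynamics of an entire function is governed by its {\it singular values}, the points over which it fails to be a covering. The exponential maps $E_\la(z)=\la\exp(z)$ have just one, the omitted value $0$, which makes them the usual testing ground for questions about transcendental maps. We consider the real parameters $\la>1/e$. For these the orbit of $0$ increases to $+\infty$ and the Julia set is the whole plane; see \cite{D2}.

The preimage of the real axis cuts the plane into the strips
$$
S_l=\{z\in\bc \ | \ l\pi\le \im z\le (l+1)\pi\},\qquad l\in\bz .
$$
In 1993 Devaney \cite{D1} studied the set
$$
\Lambda^+_\la=\{z\in\bc \ | \ E_\la^n(z)\in S_0 \text{ for all } n\ge0\}.
$$
He showed that adding countably many points at infinity turns it into an {\it indecomposable continuum} $\Gamma_\la$, that is, a continuum which is not the union of two proper subcontinua. Devaney and Jarque \cite{DJ} found many more indecomposable continua among the closures, in the Riemann sphere, of the sets
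$$
X_\la(s)=\{z\in\bc \ | \ (2s_n-1)\pi<\im E_\la^n(z)\le(2s_n+1)\pi \text{ for all } n\ge 0\},
$$
where $s=s_0s_1\ldots$ is a bounded sequence of integers with very long blocks of zeros. Devaney's construction was later used by Rempe \cite{R2} to prove that the escaping set is connected, and the Hausdorff dimension of sets of this kind is studied in \cite{PZ,HOP}.

Much less is known about how these objects depend on the parameter. Douady and Goldberg \cite{DG} proved that $E_\la$ and $E_\mu$ are not topologically conjugate when $\la,\mu>1/e$ are distinct. Devaney asked whether the continua $\Gamma_\la$ and $\Gamma_\mu$ are homeomorphic (see \cite{D2,D3}); a negative answer would have strengthened the theorem of Douady and Goldberg. A semilinear model of the dynamics in the strip was studied in \cite{DM}, but to our knowledge the question for $E_\la$ has remained open. The closest positive result is due to Rempe \cite{R1}: any two exponential maps are conjugate on suitable sets of points whose orbits stay far to the right. This does not apply to $\Lambda_\la^+$, where orbits may come back close to $0$ infinitely often.

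Our approach has features in common with Jarque's proof \cite{J} that the escaping set is connected for Misiurewicz parameters. That proof rests on an alternative for orbits confined to strips. Far to the left, an orbit has to copy the itinerary of $0$. Far to the right, it can be steered through a chain of boxes, each covering the next, and pulling back along the chain produces a point with a prescribed future. In \cite{J} this yields an escaping point on a would-be separating set. We use a similar alternative to produce an orbit of $E_\mu$ that imitates a given orbit of $E_\la$. The new step is an exact form of the left-hand half of the alternative, valid outside short intervals around the points $-E_\la^k(0)$. It turns out to have the same combinatorics for all $\la$.

We show in this way that the answer to Devaney's question is affirmative, and that the parameter cannot be detected in any horizontal strip. For an integer $M\ge1$ put
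$$
\Lambda_\la^M=\{z\in\bc \ | \ |\im E_\la^n(z)|\le M\pi \text{ for all } n\ge0\}.
$$

\begin{thmA}
Let $\la,\mu>1/e$ and $M\ge1$. There is a homeomorphism $h:\Lambda_\la^M\to\Lambda_\mu^M$ such that $h\circ E_\la=E_\mu\circ h$ and $h(0)=0$. Moreover, for $-M\le l<M$, we have $h(z)\in S_l$ if and only if $z\in S_l$.
\end{thmA}

\begin{corB}
Let $\la,\mu>1/e$. Then $\Lambda^+_\la$ is homeomorphic to $\Lambda^+_\mu$, and $\Gamma_\la$ is homeomorphic to $\Gamma_\mu$. For every bounded sequence $s$, the closures of $X_\la(s)$ and $X_\mu(s)$ in the Riemann sphere are homeomorphic.
\end{corB}

\section{Preliminaries}\label{section:preliminaries}

In this section we fix notation and construct a coordinate adapted to the dynamics of a single map. Let $\la>1/e$ and $M\ge1$ be fixed, and write $E=E_\la$, $\Lambda=\Lambda^M_\la$ and $z_n=E^n(z)$. The set $\Lambda$ is closed and forward invariant, and it contains the lines $\im z=l\pi$ with $|l|\le M$. Since $E(x)>x$ on $\br$, every real orbit tends to $+\infty$.

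The map $E$ sends $S_l$ bijectively onto the closed upper half plane minus $0$ if $l$ is even, and onto the closed lower half plane minus $0$ if $l$ is odd. We denote the inverse by $\psi_l$; it satisfies $|\psi_l'(\zeta)|=1/|\zeta|$. An {\it itinerary} of $z\in\Lambda$ is a sequence $l_0l_1\ldots$ of integers in $[-M,M-1]$ such that, for all $n$, we have $z_n\in S_{l_n}$, and $l_{n+1}\ge0$ exactly when $l_n$ is even. Every $z\in\Lambda$ has an itinerary, and $l_0$ may be any index in this range with $z\in S_{l_0}$. The itinerary is unique unless the orbit meets one of the lines $\im z\in\pi\bz$. A real point has two itineraries, constantly $0$ and constantly $-1$.

\begin{Remark}\label{remark:gamma}
Devaney's compactification supplies the missing backward orbit of $0$. One adds to $\Lambda^+_\la$ points $p_1,p_2,\ldots$, where the basic neighborhoods of $p_n$ are the sets $\{p_n\}\cup\{z\in\Lambda_\la^+ \ | \ |E^n(z)|<\varepsilon\}$ with $\varepsilon$ small. Thus $p_1$ joins the left ends of the two boundary lines of $S_0$. The continuum $\Gamma_\la$ is the one-point compactification of the resulting space, the last point being the right end of the real axis.
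\end{Remark}

Put $a_k=E^k(0)$, $D_0=1$ and $D_k=(E^k)'(0)=a_1\cdots a_k$. As $k\to\infty$,
\begin{equation}\label{eq:growth}
a_k\to\infty,\qquad D_k\to\infty,\qquad \frac{a_k^2}{a_{k+1}}\to0,\qquad \frac{D_{k-1}}{a_k}\to0 .
\end{equation}
The last limit follows from the third, because $a_k^2/a_{k+1}$ is the ratio of consecutive terms. Let $L(\zeta)={\rm Log}(\zeta/\la)$ be the principal branch of $E^{-1}$. Its iterate $L^j$ is univalent on $\bc\setminus(-\infty,a_{j-1}]$, and is real and increasing on $(a_{j-1},\infty)$. We will apply to these maps the following form of Koebe's distortion theorem; see \cite{Du} (Section 2.3). Here $B(b,r)$ is the open disc of center $b$ and radius $r$.

\begin{Proposition}\label{prop:koebe}
If $f$ is univalent on $B(b,2r)$ and $0<|\zeta-b|\le r$, then
$$
\frac49\le\frac{|f(\zeta)-f(b)|}{|f'(b)|\,|\zeta-b|}\le4
\qquad\text{and}\qquad
\frac{|f'(\zeta)|}{|f(\zeta)-f(b)|}\le\frac{3}{|\zeta-b|}.
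$$
\end{Proposition}

For a large integer $k_0$, to be fixed below, define
$$
\alpha_k=a_k+2a_{k-1},\qquad \beta_k=a_{k+1}-2a_k,\qquad I_k=[\alpha_k,\beta_k],\qquad
Z=\bigcup_{k\ge k_0}\left(I_k\cup -I_k\right).
$$
We call $I_k$ and $-I_k$ the {\it zones of level $k$}, and the components of $\br\setminus Z$ the {\it gaps}. The gaps are $(-\alpha_{k_0},\alpha_{k_0})$ and the intervals of length $4a_{k-1}$ centered at $\pm a_k$, $k>k_0$. In particular the length of a gap, divided by its distance to $0$, tends to $0$ at infinity.

To each zone $J$ we attach a {\it return time} $\tau$, a point $b$, a domain $\Delta$ and a branch $f$ of $E^{-(\tau-1)}$ on $\Delta$ with $f(b)=0$:
$$
\begin{array}{lllll}
J=I_k: & \tau=1, & b=0, & \Delta=\bc, & f={\rm id};\\[2pt]
J=-I_k: & \tau=k+3, & b=a_{k+2}, & \Delta=B(b,b/4), & f=L^{k+2}.
\end{array}
$$
We also set
$$
G(\zeta)=\log\frac{|f(\zeta)|}{\la}\quad(\zeta\in\Delta\setminus\{b\}),\qquad
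c_\pm(x)=E^{\tau-1}(\pm E(x))\quad(x\in J).
$$
On every zone $c_+$ is increasing, $c_-$ is decreasing and $c_-<b<c_+$. The next lemma contains all the estimates that we need. Put $\rho=M\pi+2$.

\begin{Lemma}\label{lemma:estimates}
If $k_0$ is large enough, the following holds for all $k\ge k_0$.
\begin{enumerate}
\item[(a)] Let $J=-I_k$ and $\re u\le-\alpha_k+2$. Then $E^\tau(u)\in\Delta$, $f(E^\tau(u))=E(u)$, and $|E^i(u)-a_{i-1}|\le1$ for $1\le i<\tau$.
\item[(b)] Let $J=\pm I_k$, $\dist(\re u,J)\le2$ and $\zeta=E^\tau(u)$. Then $B(\zeta,\rho)\subset\Delta\setminus\{b\}$, $G(\zeta)=\re u$, and $|\nabla G|\le1/\rho$ on $B(\zeta,\rho)$.
\item[(c)] We have $c_+(I_k)=-c_-(I_k)\subset[2a_{k+1},\frac12a_{k+2}]$ and
$$
c_+(-I_k)\subset\left(\alpha_{k+2},\tfrac54a_{k+2}\right),\qquad
c_-(-I_k)\subset\left(\tfrac34a_{k+2},\beta_{k+1}\right).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
By (\ref{eq:growth}) we may assume that $a_{k+1}\le a_{k+2}/2$ and that $D_j\le D_{k+1}$ for $0\le j\le k+1$. A direct computation gives
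$$
E(\alpha_k)=\frac{a_{k+1}a_k^2}{\la^2},\quad
E(\beta_k)=\frac{\la^2a_{k+2}}{a_{k+1}^2},\quad
E(-\alpha_k)=\frac{\la^4}{a_{k+1}a_k^2},\quad
E(-\beta_k)=\frac{a_{k+1}^2}{a_{k+2}}.
$$
For $J=I_k$ we have $|\nabla G(\zeta)|=1/|\zeta|$, and the first two formulas give the claims about this zone when $k$ is large.

Let $J=-I_k$, so that $b=a_{k+2}$. For $1\le j\le k+2$ the map $L^j$ is univalent on $B(b,b/2)$ and sends $b$ to $a_{k+2-j}$ with derivative $D_{k+2-j}/D_{k+2}$. Proposition \ref{prop:koebe} shows that, for $0<|\zeta-b|\le b/4$,
\begin{equation}\label{eq:shadow}
|L^j(\zeta)-a_{k+2-j}|\le \frac{b\,D_{k+2-j}}{D_{k+2}}=\frac{D_{k+2-j}}{D_{k+1}}\le1,
\end{equation}
\begin{equation}\label{eq:linear}
\tfrac14D_{k+2}|f(\zeta)|\le|\zeta-b|\le\tfrac94D_{k+2}|f(\zeta)|,\qquad |\nabla G(\zeta)|\le\frac{3}{|\zeta-b|}.
\end{equation}
In particular $|f|\ge1/(9D_{k+1})$ on $\partial\Delta$, so $f(\Delta)$ contains the disc of that radius about $0$. If $\re u\le-\alpha_k+2$, then
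$$
D_{k+1}|E(u)|\le\varepsilon_k:=e^2\la^4D_{k-1}/a_k,
$$
and $\varepsilon_k\to0$ by (\ref{eq:growth}). So for large $k$ we have $E(u)=f(\zeta)$ for some $\zeta\in\Delta\setminus\{b\}$. It follows that $\zeta=E^\tau(u)$ and $E^i(u)=L^{\tau-i}(\zeta)$ for $1\le i<\tau$, and (\ref{eq:shadow}) gives (a).

If in addition $\re u\ge-\beta_k-2$, then (\ref{eq:linear}) yields
$$
\tfrac1{30}\,a_{k+1}^2\le|\zeta-b|\le3\varepsilon_kb .
$$
For large $k$ this implies (b). Taking $u=x$ and $u=x+i\pi$ with $x\in J$, it also implies the last two inclusions in (c).
\end{proof}

We take $k_0$ as in the lemma, and so large that all gaps have length greater than $4$ and $a_{k+1}>10a_k$ for $k\ge k_0-1$. Then (c) shows that $c_\pm(Z)\subset Z$.

The real part of a point obeys the real maps $c_\pm$ only approximately. We now correct it so that it obeys them exactly, in the spirit of the potential on dynamic rays used in \cite{SZ}.

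\begin{Proposition}\label{prop:xi}
There is a continuous function $\xi:\Lambda\to\br$ such that $|\xi(z)-\re z|\le1$ for all $z\in\Lambda$ and, for every zone $J$,
\begin{equation}\label{eq:xi}
\xi(z)=G(\xi(z_\tau))\qquad\text{whenever }\ \dist(\re z,J)\le1 .
\end{equation}
\end{Proposition}

\begin{proof}
The continuous functions $\eta:\Lambda\to\br$ with $|\eta(z)-\re z|\le1$ form a complete metric space for the uniform distance. Let $\chi:\br\to[0,1]$ be continuous, equal to $1$ where $\dist(x,Z)\le1$ and to $0$ where $\dist(x,Z)\ge2$. Define
$$
(\Phi\eta)(z)=\bigl(1-\chi(\re z)\bigr)\re z+\chi(\re z)\,G(\eta(z_\tau))
$$
if $\re z$ is within distance $2$ of a (necessarily unique) zone $J$, and $(\Phi\eta)(z)=\re z$ otherwise. In the first case $|\eta(z_\tau)-z_\tau|\le M\pi+1<\rho$. By Lemma \ref{lemma:estimates}(b), $\Phi\eta$ is well defined and continuous, $|(\Phi\eta)(z)-\re z|\le1$, and $\Phi$ contracts distances by the factor $1/\rho$. We let $\xi$ be the fixed point of $\Phi$.
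\end{proof}

\section{Proof of Theorem A}

We begin with the exact form of the alternative described in the introduction. It says that the position of a point with respect to any $x\in Z$ can be read off from its itinerary and from the position of one later iterate.

\begin{Lemma}\label{lemma:return}
Let $x$ belong to a zone $J$ with return time $\tau$, and let $z\in\Lambda$.
\begin{enumerate}
\item[(a)] If $\xi(z)\le x$, then $|z_i-a_{i-1}|\le1$ for $1\le i<\tau$, and $c_-(x)\le\xi(z_\tau)\le c_+(x)$.
\item[(b)] If $|\im z_i|\le\pi$ for $1\le i<\tau$, and $c_-(x)\le\xi(z_\tau)\le c_+(x)$, then $\xi(z)\le x$.
\end{enumerate}
Both statements remain true if all the inequalities involving $\xi$ are made strict.
\end{Lemma}

\begin{proof}
Put $t=\xi(z_\tau)$, so that $|t-z_\tau|<\rho$. We first check that, under either hypothesis,
\begin{equation}\label{eq:branch}
z_\tau\in\Delta\qquad\text{and}\qquad f(z_\tau)=z_1 .
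\end{equation}
This is trivial if $J=I_k$, so let $J=-I_k$. In case (a) we have $\re z\le x+1$, and Lemma \ref{lemma:estimates}(a) gives both (\ref{eq:branch}) and the bounds on $|z_i-a_{i-1}|$. In case (b), the discs $B(c_\pm(x),\rho)$ lie in the convex set $\Delta$ by Lemma \ref{lemma:estimates}(b), so $z_\tau\in\Delta$. A point outside $(-\infty,0]$ has only one preimage in the strip $|\im z|\le\pi$, namely its image under $L$. Hence $z_i=L^{\tau-i}(z_\tau)$ for $i=\tau-1,\ldots,1$, which proves (\ref{eq:branch}). In all cases we obtain $G(z_\tau)=\re z$.

Let $\Omega=\{\zeta\in\Delta \ | \ |f(\zeta)|<E(x)\}$. By Lemma \ref{lemma:estimates} this is a Jordan domain whose closure lies in $\Delta$ and whose boundary is $\{E^\tau(u) \ | \ \re u=x\}$. Since $f$ is real and increasing on $\Delta\cap\br$, we have $\Omega\cap\br=(c_-(x),c_+(x))$ and $\partial\Omega\cap\br=\{c_-(x),c_+(x)\}$. It therefore suffices to show that $\xi(z)-x$ is negative, zero or positive according as $t$ lies in $\Omega$, on $\partial\Omega$ or outside $\overline\Omega$.

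If $|\re z-x|\le1$, this follows from (\ref{eq:xi}), which reads $\xi(z)=G(t)$. Suppose that $|\re z-x|>1$. Then $\xi(z)-x$ has the sign of $\re z-x=G(z_\tau)-x$. By Lemma \ref{lemma:estimates}(b) we have $|G-x|\le1$ at all points whose distance to $\partial\Omega$ is less than $\rho$. So the disc $B(z_\tau,\rho)$, which contains $t$, does not meet $\partial\Omega$. It lies in $\Omega$ if $G(z_\tau)<x$, and outside $\overline\Omega$ if $G(z_\tau)>x$.
\end{proof}

From now on we fix $\la,\mu>1/e$ and $M\ge1$, and we use the same $k_0$ for both parameters. Objects associated with $\mu$ carry a tilde. The letter $z$ denotes points of $\Lambda$, iterated by $E_\la$, while $w$ and $v$ denote points of $\tilde\Lambda$, iterated by $E_\mu$. Note that the zones $\pm I_k$ and $\pm\tilde I_k$ have the same return time.

\begin{Lemma}\label{lemma:g}
There is an increasing homeomorphism $g:\br\to\br$ such that $g(\pm I_k)=\pm\tilde I_k$ for all $k\ge k_0$, and $g\circ c_\pm=\tilde c_\pm\circ g$ on $Z$.
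\end{Lemma}

\begin{proof}
We define $g$ on the zones by induction on the level. By Lemma \ref{lemma:estimates}(c), the images of zones under $c_\pm$ that meet $I_n$ are
$$
c_+(-I_{n-2}),\qquad c_+(I_{n-1}),\qquad c_-(-I_{n-1}),
$$
and the only one that meets $-I_n$ is $c_-(I_{n-1})$; terms of level less than $k_0$ are omitted. These are pairwise disjoint compact intervals in the interior of $\pm I_n$, and those in $I_n$ appear from left to right in the order listed. The same is true for $\mu$.

On each of these intervals put $g=\tilde c_\pm\circ g\circ c_\pm^{-1}$. This only uses values of $g$ at lower levels, and it defines an increasing homeomorphism onto the corresponding interval for $\mu$. Extend $g$ affinely over the remaining subintervals of $\pm I_n$, so that it maps $\pm I_n$ onto $\pm\tilde I_n$. Finally extend $g$ affinely over the gaps.
\end{proof}

We say that $z\in\Lambda$ and $w\in\tilde\Lambda$ are {\it partners} for the sequence $l_0l_1\ldots$ if this sequence is an itinerary of both points and
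\begin{equation}\label{eq:partner}
\bigl(\xi(z_n)-x\bigr)\bigl(\tilde\xi(w_n)-g(x)\bigr)\ge0\qquad\text{for all } n\ge0 \text{ and } x\in Z .
\end{equation}
The definition is symmetric under the exchange of $\la$ with $\mu$ and of $g$ with $g^{-1}$. If $z$ and $w$ are partners, then so are $z_1$ and $w_1$ for the shifted sequence.

\begin{Lemma}\label{lemma:existence}
Every $z\in\Lambda$ has a partner for each of its itineraries.
\end{Lemma}

\begin{proof}
Let $l_0l_1\ldots$ be an itinerary of $z$. Call a time $n$ {\it free} if there is no pair $m<n$, $x\in Z$ with $\xi(z_m)\le x$ and $m+\tau>n$, where $\tau$ is the return time of the zone of $x$. Only negative $x$ can occur in such a pair.

There are infinitely many free times. Indeed, by Lemma \ref{lemma:return}(a), every $n$ with $\re z_n<-1$ is free. If there are only finitely many such $n$, then $\xi(z_m)\le-\alpha_k$ holds for only finitely many pairs $(m,k)$ with $k\ge k_0$, and all large $n$ are free.

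Let $n$ be free. Take a boundary line of $S_{l_n}$ other than $\br$. It is contained in $\tilde\Lambda$, and $\tilde\xi$ takes all real values on it. So it contains a point $w_n$ with $\tilde\xi(w_n)=g(\xi(z_n))$. Define $w_m=\tilde\psi_{l_m}(w_{m+1})$ for $m=n-1,\ldots,0$. These points are well defined and non-real, and they belong to $\tilde\Lambda$. We claim that
\begin{equation}\label{eq:signs}
\sgn\bigl(\xi(z_m)-x\bigr)=\sgn\bigl(\tilde\xi(w_m)-g(x)\bigr)\qquad\text{for all } 0\le m\le n \text{ and } x\in Z .
\end{equation}
This holds for $m=n$, and we argue by downward induction. Let $m<n$ and $x\in Z$, with return time $\tau$.

Suppose first that $m+\tau\le n$. If $\xi(z_m)\le x$, then Lemma \ref{lemma:return}(a) shows that $l_{m+i}\in\{-1,0\}$ for $1\le i<\tau$, and that $c_-(x)\le\xi(z_{m+\tau})\le c_+(x)$. Hence $|\im w_{m+i}|\le\pi$ for these $i$. Since $c_\pm(x)\in Z$, the induction hypothesis and Lemma \ref{lemma:g} give
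$$
\tilde c_-(g(x))\le\tilde\xi(w_{m+\tau})\le\tilde c_+(g(x)).
$$
By Lemma \ref{lemma:return}(b), $\tilde\xi(w_m)\le g(x)$. The same argument works with strict inequalities, and with the roles of the two orbits exchanged. So the signs agree.

Suppose now that $m+\tau>n$. Then $\xi(z_m)>x$ because $n$ is free. Also $\tilde\xi(w_m)>g(x)$, since otherwise Lemma \ref{lemma:return}(a) would give $|\im w_n|\le1$. This proves (\ref{eq:signs}).

We have obtained one point $w_0$ for each free time $n$. Applying (\ref{eq:signs}) with $m=0$ to two points of $Z$ on opposite sides of $\xi(z)$, we see that these points form a bounded set. Let $w$ be a limit point as $n\to\infty$. Then $w\in\tilde\Lambda$, the sequence $l_0l_1\ldots$ is an itinerary of $w$, and (\ref{eq:partner}) holds by continuity.
\end{proof}

The next proof uses contraction of the Poincar\'e metric, as does the uniqueness of points with periodic itinerary in \cite{J} (Section 2). For non-real points in the same half plane, let $d$ denote their distance in the Poincar\'e metric of that half plane. Each $\tilde\psi_l$ maps an open half plane into a proper subset of an open half plane. By the Schwarz--Pick lemma it decreases $d$, and it does so by a uniform factor on compact sets.

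\begin{Lemma}\label{lemma:uniqueness}
If $w$ and $v$ are partners of $z$ for the same itinerary, then $w=v$.
\end{Lemma}

\begin{proof}
By (\ref{eq:partner}), no point of $\tilde Z$ lies strictly between $g(\xi(z_n))$ and $\tilde\xi(w_n)$, and the same is true for $v_n$. So the open interval between $\tilde\xi(w_n)$ and $\tilde\xi(v_n)$ contains at most one point of $\tilde Z$. As $\tilde Z$ has no isolated points, this interval is empty or contained in a gap. Therefore the orbit of $v$ is bounded if that of $w$ is, and $|w_n-v_n|=o(|w_n|)$ along any subsequence on which $|w_n|\to\infty$. Integrating $|\tilde\psi_{l_{n-1}}'(\zeta)|=1/|\zeta|$ over the segment from $w_n$ to $v_n$, which lies in $S_{l_n}$, we find that
\begin{equation}\label{eq:close}
|w_{n-1}-v_{n-1}|\to0\qquad\text{along any subsequence on which } |w_n|\to\infty .
\end{equation}
We distinguish three cases.

Suppose that the orbit of $w$ is bounded. The closure of the two orbits is then compact and forward invariant, so it contains no real point. Hence $d(w_n,v_n)$ is bounded, and there is $\theta<1$ with $d(w_n,v_n)\le\theta\,d(w_{n+1},v_{n+1})$ for all $n$. Thus $w=v$.

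Suppose that $\re w_n\to-\infty$ along a subsequence. Along this subsequence $\im w_{n-1}$ is within $o(1)$ of an odd multiple of $\pi$, so (\ref{eq:close}) gives $d(w_{n-1},v_{n-1})\to0$. All earlier iterates are non-real, and $d(w,v)\le d(w_{n-1},v_{n-1})$. Thus $w=v$.

In the remaining case $\re w_n$ is bounded below but not above. Since $|\re w_{n+1}|\ge\mu\exp(\re w_n)-M\pi$, this forces $\re w_n\to+\infty$, and then $\re v_n\to+\infty$ too. The sequence $|w_n-v_n|$ tends to $0$ by (\ref{eq:close}), and it is eventually nondecreasing because $|\tilde\psi_l'|\le1$ far to the right. So $w_n=v_n$ for large $n$, and $w=v$ since the two points have a common itinerary.
\end{proof}

It remains to deal with points that have several itineraries.

\begin{Lemma}\label{lemma:real}
If $z\in\br\setminus\{0\}$, then every partner $w$ of $z$ is real and has the sign of $z$.
\end{Lemma}

\begin{proof}
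The function $E^k$ is increasing and convex on $\br$, and its derivative at any fixed point of $\br$ tends to infinity with $k$. Hence $|z_k-a_k|\to\infty$. Since $z_{k+1}/a_{k+1}=\exp(z_k-a_k)$, the ratio $z_k/a_k$ tends to $\infty$ if $z>0$ and to $0$ if $z<0$. Applying this to $z_1>0$, we see that $z_k/a_{k-1}\to\infty$ in both cases. So for large $k$ we have $\xi(z_k)>\alpha_k$ if $z>0$, and $\alpha_{k-1}<\xi(z_k)<\beta_{k-1}$ if $z<0$. By (\ref{eq:partner}), for large $k$,
\begin{equation}\label{eq:real}
\re w_k>\tilde a_k\quad\text{if } z>0,\qquad\qquad \tilde a_{k-1}<\re w_k<\tilde a_k\quad\text{if } z<0 .
\end{equation}

The itinerary is constantly $0$ or constantly $-1$, so $|\im w_k|\le\pi$ for all $k$. For large $k$ we have $\re w_{k+1}>0$, hence $|\im w_k|<\pi/2$ and
$$
|\im w_{k+1}|=|w_{k+1}|\,|\sin(\im w_k)|\ge2\,|\im w_k| .
$$
It follows that $w_k$ is real for large $k$. Since $w_k>\tilde a_{k-1}$, we get successively that $w_{k-1},\ldots,w_0$ are real. The sign of $w=\tilde L^k(w_k)$ is that of $w_k-\tilde a_k$, which by (\ref{eq:real}) is the sign of $z$.
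\end{proof}

\noindent We can now construct the conjugacy.

\begin{Theorem}\label{theorem:main}
Every $z\in\Lambda^M_\la$ has exactly one partner $h(z)\in\Lambda_\mu^M$, the same for all its itineraries. The map $h$ has the properties stated in Theorem A.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lemma:existence} and \ref{lemma:uniqueness} there is exactly one partner for each itinerary. Let $w$ and $v$ be the partners of $z$ for two different itineraries, and let $n$ be the first time at which $\im z_n\in\pi\bz$. Then $z_{n+1}\in\br\setminus\{0\}$. By Lemma \ref{lemma:real}, $w_{n+1}$ and $v_{n+1}$ are real and have the sign of $z_{n+1}$. Being real, both are partners of $z_{n+1}$ for the itinerary $000\ldots$, so they are equal.

One boundary line of each strip $S_l$ is mapped to the positive real axis and the other to the negative real axis. Hence $w_n$ and $v_n$ both lie on the horizontal line through $z_n$, on which $E_\mu$ is injective, and $w_n=v_n$. The two itineraries agree before time $n$, so $w=v$. Thus $h$ is well defined, and $h\circ E_\la=E_\mu\circ h$ because the images of partners are partners.

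To prove continuity, let $z^{j}\to z$ in $\Lambda$. By (\ref{eq:partner}) with $n=0$, the sequence $h(z^j)$ is bounded. Let $w$ be any of its limit points, and pass to a subsequence along which $h(z^j)\to w$. Choose an itinerary for each $z^j$. As there are finitely many symbols, we may assume that these itineraries converge entry by entry. The limit is an itinerary of both $z$ and $w$, and (\ref{eq:partner}) passes to the limit. So $w=h(z)$, and $h$ is continuous.

Exchanging $\la$ and $\mu$ gives a continuous map $\tilde\Lambda\to\Lambda$. It is the inverse of $h$, since being partners is a symmetric relation. If $z\in S_l$ with $-M\le l<M$, then $z$ has an itinerary starting with $l$, so $h(z)\in S_l$; the converse follows by symmetry. Finally $h(0)=0$ by Lemma \ref{lemma:real} and continuity.
\end{proof}

\begin{proof}[Proof of Corollary B]
Take $M=1$. Since $h$ conjugates the two maps and respects $S_0$, it maps $\Lambda_\la^+$ homeomorphically onto $\Lambda_\mu^+$. Since $h(0)=0$, for each $n$ we have that $E_\la^n(z)$ tends to $0$ if and only if $E_\mu^n(h(z))=h(E_\la^n(z))$ does. By Remark \ref{remark:gamma}, setting $h(p_n)=\tilde p_n$ extends $h$ to a homeomorphism, and this extends in turn to the one-point compactifications $\Gamma_\la$ and $\Gamma_\mu$.

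Given a bounded sequence $s$, take $M=2\max_n|s_n|+2$. The $n$-th condition defining $X_\la(s)$ says that $z_n\in(S_{2s_n-1}\cup S_{2s_n})\setminus S_{2s_n-2}$. Hence $h(X_\la(s))=X_\mu(s)$. A homeomorphism between closed subsets of $\bc$ extends to infinity, so the closures in the sphere correspond.
\end{proof}

\begin{Remark}
Theorem A cannot be obtained by a quasiconformal deformation. Let $\la<\mu$ and $M\ge2$, and let $h$ be any map as in the theorem. It sends $a_k+2\pi i$ to $\tilde a_k+2\pi i$, and hence $y_k=L^k(a_k+2\pi i)$ to the corresponding point $\tilde y_k$. By Proposition \ref{prop:koebe}, $\log(1/|y_k|)=\log D_k+O(1)\sim a_{k-1}$, and likewise for $\mu$. Since $\tilde a_{k+1}/a_{k+1}=(\mu/\la)\exp(\tilde a_k-a_k)$, we have $\tilde a_k/a_k\to\infty$. So $h^{-1}$ is not H\"older continuous at $0$.
\end{Remark}

Our conjugacy depends on $M$ through the choice of $k_0$, and by the theorem of Douady and Goldberg no conjugacy exists on the whole plane when $\la\ne\mu$. The argument says nothing about the sets $X_\la(s)$ for unbounded $s$.

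\end{document}
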